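\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\Fo}{F_{\circ}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf Optimal Cwikel--Lieb--Rozenblum and Sobolev Improvements of the Hardy
Inequality for Arbitrary Anisotropic Symbols}
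\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the Hardy operator $F(-i\nabla)^{2s}-H\rho^{-2s}$ on $\Rn$, for every
order $0<s<n/2$. Here $H$ is the sharp Euclidean constant, while $F$ and $\rho$ are
arbitrary measurable functions whose sublevel sets have at most the volume of the
corresponding Euclidean balls. We prove a Cwikel--Lieb--Rozenblum inequality for this
operator, with the optimal power of a logarithm and with a constant depending only on $n$
and $s$. We also obtain Hardy--Lieb--Thirring inequalities for all positive moments, with
the optimal growth of the constant as the moment tends to zero, and critical Hardy--Sobolev
inequalities with the optimal logarithmic weight. When $F$ is a norm and $\rho$ is its
normalized polar, the logarithms can be taken as functions of $\rho$, uniformly over all
norms. In this generality there is no separation of variables and no maximum principle.
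The proofs combine a ground-state inequality, derived from Beckner's Hausdorff--Young
inequality, with a Gaussian averaging which extracts from it a linear substitute for the
radial part of a function.
\end{abstract}

\section{Introduction}

This paper concerns the remainders that can be added to Hardy's inequality when both the
kinetic energy and the weight are anisotropic. Throughout, $n\ge1$, $0<s<n/2$, $\omega_n$
is the volume of the unit ball, and
$\hat u(\xi)=\cF u(\xi)=(2\pi)^{-n/2}\int e^{-ix\cdot\xi}u(x)\dd x$. The Euclidean
inequality of order $s$ reads
\begin{equation}\label{herbst}
 \int_{\Rn}|\xi|^{2s}|\hat u|^2\dd\xi\ \ge\ H\int_{\Rn}\frac{|u|^2}{|x|^{2s}}\dd x,
 \qquad
 H:=2^{2s}\,\frac{\Gamma^2\big(\frac{n+2s}4\big)}{\Gamma^2\big(\frac{n-2s}4\big)} .
\end{equation}
The constant is sharp and is not attained \cite{He,Be2,Ya}. For $s=\frac12,1,2$ these are
the inequalities of Kato, Hardy and Rellich.

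Following Brezis and V\'azquez \cite{BV}, one asks what the difference of the two sides
controls. Let $X_1(t):=(1-\log t)^{-1}$ and $2^*:=2n/(n-2s)$. For $s=1$, Filippas and
Tertikas \cite{FT} showed that on a bounded domain the difference controls the
$L^{2^*}$-norm with the optimal weight $X_1^{1+2^*/2}$; see \cite{Tz} for $s<1$. A stronger
way of measuring the difference is to subtract a further potential and estimate the
negative spectrum. Lieb--Thirring inequalities of this kind were proved by Ekholm and Frank
\cite{EF} for $s=1$, by Frank, Lieb and Seiringer \cite{FLS} for $s\le1$, and by Frank
\cite{Fr1} for all $s$. The endpoint, namely a Cwikel--Lieb--Rozenblum (CLR) bound on the
number of eigenvalues, requires a logarithmic weight. It was obtained by Duong, Frank, Le,
Nam and Nguyen \cite{DFLNN} for $s=1$, together with a similar bound for the fractional
Laplacian. All these results concern the symbol $|\xi|^{2s}$ and the weight $|x|^{-2s}$.

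Recently di Blasio, Pisante and Psaradakis \cite{BPP} showed that the optimal Sobolev-type
improvements of first order persist for the energy $\int F^p(\nabla u)$, where $F$ is a
smooth strongly convex norm. This raises the question of how much of the Euclidean
structure the theory needs. For operators of arbitrary order, and for spectral estimates,
the natural anisotropic energy is $\int F^{2s}(\xi)|\hat u|^2$. It includes homogeneous
elliptic operators with constant coefficients (cf.\ \cite{BaPa}) and generators of
symmetric stable processes. We show that for this energy only the volumes of the sublevel
sets matter, even at the CLR endpoint.

We call a measurable function $\rho:\Rn\to[0,\infty]$ a \emph{gauge} if
\[
 |\{\rho<r\}|\le\omega_nr^n\qquad\text{for all }r>0,
\]
and an \emph{exact gauge} if equality holds for all $r$. No homogeneity, symmetry or
continuity is assumed. Given gauges $F$ and $\rho$, with $F$ finite a.e., we set
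\[
 T[u]:=\int_{\Rn}F^{2s}|\hat u|^2\dd\xi,\qquad
 I[u]:=T[u]-H\int_{\Rn}\frac{|u|^2}{\rho^{2s}}\dd x,\qquad
 \cD_F:=\{u\in L^2:T[u]<\infty\}.
\]
The form $I$ is nonnegative on $\cD_F$; this will be part of Proposition~\ref{prop-gs}. For
a measurable $V\ge0$ and for $E\ge0$, let $N_E(V)$ be the supremum of the dimensions of the
subspaces of $\cD_F$ on which
\[
 I[u]+E\|u\|_2^2<\int_{\Rn}V|u|^2\dd x\qquad(u\ne0).
\]
Thus $N_E(V)$ counts the min--max values $-E_1\le-E_2\le\dots$ of
$F(-i\nabla)^{2s}-H\rho^{-2s}-V$ that lie below $-E$. Our main result is the following.

\begin{theorem}\label{thm-clr}
There exists $C=C(n,s)$ such that, for all gauges $F,\rho$ as above and all $V\ge0$,
\begin{align}
 N_0(V)&\le1+C\int_{\Rn}V^{\frac n{2s}}\big(1+|\log V|\big)^{\frac ns-1}\dd x,\label{clr}\\
 N_E(V)&\le C\int_{\{2V>E\}}V^{\frac n{2s}}\Big(1+\log\frac{2V}E\Big)^{\frac ns-1}\dd x
 \qquad(E>0).\label{clrE}
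\end{align}
Consequently, for every $\gamma>0$,
\begin{equation}\label{hlt}
 \sum_iE_i^\gamma\le C\,2^\gamma\big(1+\gamma^{1-\frac ns}\big)
 \int_{\Rn}V^{\gamma+\frac n{2s}}\dd x .
\end{equation}
The power $\frac ns-1$ of the logarithm cannot be decreased, and the order
$\gamma^{1-n/s}$ of the constant as $\gamma\to0$ is optimal.
\end{theorem}

For $F=|\xi|$ and $\rho=|x|$, \eqref{hlt} gives the non-magnetic Hardy--Lieb--Thirring
inequalities of \cite{EF,FLS,Fr1}. Without the Hardy term, it is classical that eigenvalue
bounds depend only on the distribution of the symbol \cite{Cw}. The point of
Theorem~\ref{thm-clr} is that this survives the subtraction of any potential whose weak
$L^{n/2s}$ quasi-norm is at most that of $H|x|^{-2s}$.

The same method gives the optimal improvements for a single function. We write
$u^\sharp(|x|)$ for the symmetric decreasing rearrangement of $|u|$.

\begin{theorem}\label{thm-sob}
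There exists $c=c(n,s)>0$ such that, for all $F,\rho$ as above and every $u\in\cD_F$ with
$|\{u\ne0\}|\le\omega_nR^n$,
\begin{align}
 I[u]&\ge c\int_{|x|<R}\frac{u^\sharp(|x|)^2}{|x|^{2s}}\,X_1^2\Big(\frac{|x|}R\Big)\dd x,
 \label{X2}\\
 I[u]&\ge c\bigg(\int_{|x|<R}u^\sharp(|x|)^{2^*}X_1^{1+2^*/2}\Big(\frac{|x|}R\Big)\dd x
 \bigg)^{2/2^*}.\label{HS}
\end{align}
Neither power of $X_1$ can be decreased.
\end{theorem}

For general gauges the logarithms cannot be taken as functions of $\rho$; an example is
given at the end of Section~\ref{sec:norms}. For norms they can. Let $F$ be any norm on
$\Rn$, scaled so that $|\{F<1\}|=\omega_n$, let $\Fo$ be its polar norm, and put
\begin{equation}\label{rho-norm}
 \rho:=\big(|\{\Fo<1\}|/\omega_n\big)^{1/n}\,\Fo .
\end{equation}
Both $F$ and $\rho$ are exact gauges. The Blaschke--Santal\'o inequality \cite{Sch} gives
$\rho\le\Fo$, so the subtracted potential is at least $H\Fo^{-2s}$.

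\begin{theorem}\label{thm-norm}
Let $F$ be a norm with $|\{F<1\}|=\omega_n$ and let $\rho$ be given by \eqref{rho-norm}.
There exist $C,c>0$, depending only on $n$ and $s$, such that
\begin{equation}\label{clr-norm}
 N_0(V)\le1+C\int_{\Rn}V^{\frac n{2s}}\big(1+|\log\rho|\big)^{\frac ns-1}\dd x
\end{equation}
for all $V\ge0$, and
\begin{equation}\label{HS-norm}
 I[u]\ge c\bigg(\int_{\{\rho<R\}}|u|^{2^*}X_1^{1+2^*/2}\Big(\frac\rho R\Big)\dd x\bigg)^{2/2^*}
\end{equation}
for all $u\in\cD_F$ vanishing outside the Wulff ball $\{\rho<R\}$. Neither logarithmic
exponent can be decreased.
\end{theorem}

For the Euclidean norm and $s=1$, \eqref{clr-norm} and \eqref{HS-norm} are the theorems of
\cite{DFLNN} and \cite{FT}. Two limitations should be kept in mind. First, optimality
refers to the whole class of pairs $(F,\rho)$ under consideration, and is already seen on
the Euclidean pair. We do not determine the best Hardy constant of an individual
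non-Euclidean pair, which may exceed $H$. Second, for $s=1$ our energy agrees with
$\int F^2(\nabla u)$ when $F^2$ is a quadratic form, but not in general. Thus
\eqref{HS-norm} is a counterpart for all orders of \cite[Theorem~1.1]{BPP} with $p=2$, and
does not contain it.

The Euclidean proofs use spherical harmonics, positivity of a kernel, or the Mellin
transform, and none of these is available here. Rearrangement inequalities for the Fourier
transform \cite{JT,BH} do apply, but they lose a constant factor, which cannot be afforded
when a critical term is subtracted. Sharp comparisons are known in special situations, for
instance for even integer exponents \cite{LS} and for homogeneous functions close to radial
ones \cite{Yas}.

Our argument has two steps. In the first we write the powers of the gauges as
superpositions of Gaussians, and estimate one part of the resulting double integral by
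Plancherel's theorem and the other by Beckner's inequality \cite{Be1}. This gives a lower
bound for $I[u]$ in the spirit of the ground-state representation of \cite{FLS}. However, it
involves only $|u|$ and $|\hat u|$. It is therefore not a quadratic form, and cannot be used
directly to count eigenvalues. In the second step we apply it to a Gaussian random element
of a finite-dimensional space. On a subspace of comparable dimension this produces a linear
splitting $u=v+w$, where $v$ has one degree of freedom on each dyadic level set of $F$ and
the whole kinetic energy of $w$ is controlled. These two parts replace the spherical mean
and the mean-free part used in \cite{BPP,DFLNN}.

Section~\ref{sec:prelim} contains the preliminary estimates and the ground-state reduction.
Theorems~\ref{thm-clr}, \ref{thm-sob} and \ref{thm-norm} are proved in
Sections~\ref{sec:clr}, \ref{sec:sob} and \ref{sec:norms}.

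\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic facts}

Functions are complex valued, and $c,C$ denote positive constants depending only on $n$ and
$s$. We put
\[
 k:=\frac n2-s,\qquad \kappa:=\frac n2+s,\qquad p:=\frac n{n-2s}=\frac{2^*}2,\qquad
 p':=\frac n{2s},\qquad \e:=\min\{s,k\},
\]
so that $k(p-1)=s$, $s(p'-1)=k$ and $2p'-1=\frac ns-1$. We also write
$\Lambda(r):=1+|\log r|$ for $r>0$, and $\Lambda_j:=1+|j|$ for $j\in\Z$.

Let $G\ge0$ be finite a.e., with $|\{G>t\}|<\infty$ for all $t>0$. By Ryff's theorem
\cite{Ry} there is an exact gauge $\sigma$ such that $G=G^\sharp(\sigma)$ a.e., where
$G^\sharp(\infty):=0$. Explicitly, $\omega_n\sigma(x)^n$ is the measure of the set of $y$
such that either $G(y)>G(x)$, or $G(y)=G(x)$ and $|y|<|x|$. We say that $\sigma$ is
\emph{adapted} to $G$. If $\sigma$ is adapted to $|u|$, the Hardy--Littlewood inequality
gives, for every gauge $\rho$,
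\begin{equation}\label{HL}
 \int|u|^2\rho^{-2s}\dd x\le\int u^\sharp(|x|)^2|x|^{-2s}\dd x=\int|u|^2\sigma^{-2s}\dd x .
\end{equation}
Since $(1/F)^\sharp(r)\le1/r$, the gauge adapted to $1/F$ is at most $F$. Replacing $F$ by
it decreases $I$ and enlarges $\cD_F$. Hence \emph{from now on $F$ is an exact gauge}.

For $\lambda>0$, the substitution
\begin{equation}\label{scaling}
 u\to\lambda^ku(\lambda\,\cdot),\qquad F\to\lambda F(\cdot/\lambda),\qquad
 \rho\to\lambda^{-1}\rho(\lambda\,\cdot),\qquad V\to\lambda^{2s}V(\lambda\,\cdot)
\end{equation}
preserves gauges, $I[u]$ and $\int V|u|^2$, and replaces $E$ by $\lambda^{2s}E$. We use it
to normalize $E$ or $R$.

Let $\cH_F$ be the Hilbert space of all $u$ such that $\hat u$ is a function with
$T[u]<\infty$. As $F^{-s}\in L^2(\{F<1\})$, every $u\in\cH_F$ has $\hat u\in L^1+L^2$. For
$j,l\in\Z$ we define
\[
 A_l:=\{2^l\le F<2^{l+1}\},\qquad t_l(u):=\|F^s\hat u\|_{L^2(A_l)},\qquad
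 a_j(u):=2^{js}\sup_{|S|\le\omega_n2^{-jn}}\|u\|_{L^2(S)} .
\]
The seminorms $a_j$ make sense for every measurable $u$. Directly from their definition,
\begin{equation}\label{a-point}
 u^\sharp(r)\le Cr^{-k}a_j(u)\qquad(2^{-j}\le r<2^{1-j}).
\end{equation}
If $\tau$ is any gauge and $\theta\in\{0,2\}$, splitting into the sets
$\{2^{-j-1}\le\tau<2^{-j}\}$ gives
\begin{equation}\label{a-gauge}
 \int|u|^2\tau^{-2s}\Lambda(\tau)^{-\theta}\dd x\le C\sum_ja_j(u)^2\Lambda_j^{-\theta}.
\end{equation}

\begin{lemma}\label{lem-bern}
For $u\in\cH_F$ we have $a_j(u)\le C\sum_l2^{-\e|l-j|}t_l(u)$. In particular
$\sum_ja_j(u)^2\le CT[u]$.
\end{lemma}

\begin{proof}
Let $u_l:=\cF^{-1}(\hat u\one_{A_l})$, so that $u=\sum_lu_l$ in $L^\infty+L^2$. By Plancherel
and Cauchy--Schwarz, $\|u_l\|_2\le2^{-ls}t_l(u)$ and $\|u_l\|_\infty\le C2^{lk}t_l(u)$.
Hence $a_j(u_l)\le C\min\{2^{(j-l)s},2^{(l-j)k}\}\,t_l(u)$. The second assertion follows
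from Young's inequality on $\Z$.
\end{proof}

\subsection{Two inequalities for families of functions}

The first lemma is Rumin's inequality \cite{Ru} (see also \cite{Fr2}). We recall the proof,
which uses only the distribution of $F$.

\begin{lemma}\label{lem-rumin}
If $w_1,\dots,w_M\in\cH_F$ satisfy $T[\sum z_iw_i]\le|z|^2$ for all $z\in\mathbb C^M$, then
\[
 \int\Big(\sum_i|w_i|^2\Big)^p\dd x\le CM .
\]
In particular $\cH_F\subset L^{2^*}$.
\end{lemma}

\begin{proof}
Write $W=(w_1,\dots,w_M)=W_t+W^t$, where $\widehat{W_t}=\widehat W\one_{\{F<t\}}$. For
$|z|=1$, Cauchy--Schwarz gives $|z\cdot W_t(x)|^2\le C\int_{\{F<t\}}F^{-2s}\dd\xi\le Ct^{2k}$.
Thus $|W_t|\le Ct^k$, and
\[
 M\ge\sum_iT[w_i]=2s\int_0^\infty t^{2s-1}\|W^t\|_2^2\dd t
 \ge2s\int\!\!\int_0^\infty t^{2s-1}\big(|W|-Ct^k\big)_+^2\dd t\dd x
 =c\int|W|^{2p}\dd x.\qedhere
\]
\end{proof}

The second lemma says that the moduli of Gaussian measurements determine a vector stably up
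to a phase, a principle familiar from phase retrieval \cite{CSV}. For $A,B\in\mathbb C^N$
let
\[
 d(A,B):=\min_{|\zeta|=1}|A-\zeta B|=\big(|A|^2+|B|^2-2|\langle A,B\rangle|\big)^{1/2}.
\]
This is a pseudometric.

\begin{lemma}\label{lem-phase}
Let $z$ be a standard complex Gaussian vector in $\mathbb C^N$, with
$\mathbb E|z_i|^2=1$. Then $\mathbb E\big(|z\cdot A|-|z\cdot B|\big)^2\ge c\,d(A,B)^2$,
with an absolute constant $c>0$.
\end{lemma}

\begin{proof}
First let $|A|=|B|=1$. We may assume $t:=\langle A,B\rangle\in[0,1]$. Then
$(z\cdot A,z\cdot B)$ has the law of $(\alpha Z_1+\beta Z_2,\alpha Z_1-\beta Z_2)$, where
$Z_1,Z_2$ are independent standard complex Gaussians, $2\alpha^2=1+t$ and $2\beta^2=1-t$.
Since
\[
 \big||\alpha Z_1+\beta Z_2|-|\alpha Z_1-\beta Z_2|\big|
 \ge\frac{2\alpha\beta\,|\operatorname{Re}(Z_1\overline{Z_2})|}{|Z_1|+|Z_2|},
\]
the expectation in the statement is at least $2c(1-t)$, for some absolute $c\in(0,1]$.
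Equivalently, $\mathbb E\,|z\cdot A||z\cdot B|\le1-c(1-t)$. For general $A,B\ne0$ and
$t=|\langle A,B\rangle|/(|A||B|)$, homogeneity now gives the lower bound
$(|A|-|B|)^2+2c|A||B|(1-t)\ge c\,d(A,B)^2$. The case $A=0$ or $B=0$ is immediate.
\end{proof}

\subsection{The ground-state reduction}

For an exact gauge $\sigma$ and a measurable function $\varphi$ we set
\[
 \cR_\sigma(\varphi):=\iint\frac{\big(|\varphi(x)|-|\varphi(y)|\big)^2}
 {\big(\sigma(x)^2+\sigma(y)^2\big)^n}\dd x\dd y ,
\]
where both variables range over $\{\sigma<\infty\}$.

\begin{proposition}\label{prop-gs}
Let $u\in\cD_F$, let $\rho$ be any gauge and let $\sigma$ be adapted to $|u|$. Then
\begin{equation}\label{gs}
 I[u]\ge c\,\cR_\sigma(\sigma^ku)+c\,\cR_F(F^\kappa\hat u).
\end{equation}
Moreover $I\ge0$ on all of $\cH_F$.
\end{proposition}

\begin{proof}
Let $g_a(r):=e^{-ar^2/2}$. We identify radial functions on $\Rn$ with their profiles, so
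that $\hat g_a=a^{-n/2}g_{1/a}$. Write $\dd^*a:=\dd a/a$. For $m>0$,
\begin{equation}\label{mix}
 \int_0^\infty g_a(r)\,a^{m/2}\dd^*a=\Gamma_m\,r^{-m},\qquad \Gamma_m:=2^{m/2}\,\Gamma(m/2),
\end{equation}
and $\mu:=\Gamma_k/\Gamma_\kappa$ equals $H^{-1/2}$. Let $\varphi,\psi\in L^2$ vanish outside
$\{\delta<\sigma<1/\delta\}$ and $\{\delta'<F<1/\delta'\}$ respectively, for some
$\delta,\delta'>0$. We claim that
\begin{equation}\label{bilinear}
 \big|\big\langle\cF(\varphi\sigma^{-\kappa}),\psi F^{-\kappa}\big\rangle\big|
 +c\,\cR_\sigma(\varphi)+c\,\cR_F(\psi)
 \le\frac\mu2\Big(\int\frac{|\varphi|^2}{\sigma^n}\dd x+\int\frac{|\psi|^2}{F^n}\dd\xi\Big).
\end{equation}

We start from the following identity, valid for $a,b>0$ because $\kappa-k=2s$:
\begin{equation}\label{kernel}
 (ab)^{\kappa/2}=s\int_0^\infty a^{k/2}\one_{\{a>t\}}\,b^{\kappa/2}\one_{\{b<1/t\}}\,t^s\dd^*t
 +\vartheta(ab),\qquad \vartheta(z):=\big(z^{\kappa/2}-z^{k/2}\big)_+ .
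\end{equation}
Put
\[
 U_t:=\int_t^\infty g_a\,a^{k/2}\dd^*a,\qquad Y_t:=\int_0^{1/t}g_b\,b^{\kappa/2}\dd^*b .
\]
Since $k+\kappa=n$, the substitution $b=1/a$ shows that $\hat U_t=Y_t$ and $\hat Y_t=U_t$.
By \eqref{mix} and \eqref{kernel},
\begin{equation}\label{decomp}
\begin{split}
 \Gamma_\kappa^2\big\langle\cF(\varphi\sigma^{-\kappa}),\psi F^{-\kappa}\big\rangle
 &=s\int_0^\infty\big\langle\cF\big(\varphi\,U_t(\sigma)\big),\psi\,Y_t(F)\big\rangle\,t^s\dd^*t\\
 &\quad+\iint_{ab>1}\big\langle\cF\big(\varphi\,g_a(\sigma)\big),\psi\,g_b(F)\big\rangle\,
 \vartheta(ab)\dd^*a\dd^*b .
\end{split}
\end{equation}
All integrals converge absolutely, by the support assumptions and because both terms in
\eqref{kernel} are nonnegative. By Plancherel's theorem, the first scalar product on the
right is bounded in modulus by
\begin{equation}\label{planch}
 \frac12\int|\varphi|^2\,(U_t\hat Y_t)(\sigma)\dd x+\frac12\int|\psi|^2\,(\hat U_tY_t)(F)\dd\xi .
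\end{equation}

For the second one we use Beckner's theorem \cite{Be1}: if $1<q\le2$, the norm of
$\cF:L^q(\Rn)\to L^{q'}(\Rn)$ is attained at every $g_a$. Given $ab>1$, take
$q:=1+1/(ab)$. Then $q'-1=ab$, so $g_b$ is a multiple of $\hat g_a^{\,q'-1}$, and the norm
equals $J/(\|g_a\|_q\|g_b\|_q)$, where
\[
 J=J(ab):=\langle\hat g_a,g_b\rangle=\Big(\frac{2\pi}{1+ab}\Big)^{n/2}.
\]
As $\sigma$ and $F$ are exact,
\[
 P^\sigma_\alpha:=\Big(\frac\alpha{2\pi}\Big)^{n/2}g_\alpha(\sigma)\dd x,\qquad
 P^F_\alpha:=\Big(\frac\alpha{2\pi}\Big)^{n/2}g_\alpha(F)\dd\xi
\]
are probability measures, and we obtain
\[
 \big|\big\langle\cF\big(\varphi g_a(\sigma)\big),\psi g_b(F)\big\rangle\big|
 \le J\,\|\varphi\|_{L^q(P^\sigma_{qa})}\|\psi\|_{L^q(P^F_{qb})}
 \le\frac J2\Big(\|\varphi\|^2_{L^q(P^\sigma_{qa})}+\|\psi\|^2_{L^q(P^F_{qb})}\Big).
\]
Let $\theta=\theta(ab):=2/q-1\in(0,1)$. On a probability space, H\"older's and Young's
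inequalities give
\[
 \|\varphi\|_q^2\le\theta\|\varphi\|_1^2+(1-\theta)\|\varphi\|_2^2
 =\|\varphi\|_2^2-\theta\Var|\varphi| .
\]
Moreover $qa=a+1/b$ and $qb=b+1/a$, whence $JP^\sigma_{qa}=(g_a\hat g_b)(\sigma)\dd x$ and
$JP^F_{qb}=(\hat g_ag_b)(F)\dd\xi$. Thus the second scalar product in \eqref{decomp} is
bounded in modulus by
\begin{equation}\label{beck}
 \frac12\int|\varphi|^2(g_a\hat g_b)(\sigma)\dd x+\frac12\int|\psi|^2(\hat g_ag_b)(F)\dd\xi
 -\frac{J\theta}2\Big(\Var_{P^\sigma_{qa}}|\varphi|+\Var_{P^F_{qb}}|\psi|\Big).
\end{equation}

We insert \eqref{planch} and \eqref{beck} into \eqref{decomp}. Using \eqref{kernel} once
more, the total weight multiplying $\frac12|\varphi|^2$ at a point where $\sigma=r$ is
\[
 \iint g_a(r)\,\hat g_b(r)\,(ab)^{\kappa/2}\dd^*a\dd^*b
 =\Gamma_\kappa r^{-\kappa}\cdot\Gamma_kr^{-k}=\Gamma_\kappa^2\,\mu\,r^{-n},
\]
and the same holds for $\frac12|\psi|^2$. In the variables $z=ab$ and $\alpha=qa$, the
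variances of $|\varphi|$ add up to
\[
 \frac12\int_1^\infty\vartheta(z)J(z)\theta(z)\dd^*z\
 \int_0^\infty\Var_{P^\sigma_\alpha}|\varphi|\dd^*\alpha=c\,\cR_\sigma(\varphi).
\]
Here we wrote the variance as half the mean square difference of two independent copies,
and used \eqref{mix} with $m=2n$. The variances of $|\psi|$ are treated likewise, and
\eqref{bilinear} follows.

We now take $\varphi=\mu^{-1}\sigma^ku\,\one_{\{\delta<\sigma<1/\delta\}}$ and
$\psi=F^\kappa\hat u\,\one_{\{\delta'<F<1/\delta'\}}$, and set
$\Pi_\delta:=\int_{\{\delta<\sigma<1/\delta\}}|u|^2\sigma^{-2s}\dd x$. As $\delta'\to0$, the
scalar product in \eqref{bilinear} tends to $\mu^{-1}\Pi_\delta$, and the right-hand side
tends to $\frac\mu2(\mu^{-2}\Pi_\delta+T[u])$. By Fatou's lemma,
\[
 c\,\cR_\sigma(\varphi)+c\,\cR_F(F^\kappa\hat u)\le\frac\mu2\big(T[u]-H\Pi_\delta\big).
\]
Letting $\delta\to0$ and using \eqref{HL} we get \eqref{gs}. Finally, every $u\in\cH_F$ is
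the uniform limit of the functions $\cF^{-1}(\hat u\one_{\{F>\delta\}})\in\cD_F$, so that
$I[u]\ge0$ by Fatou's lemma.
\end{proof}

\section{The spectral estimates: proof of Theorem~\ref{thm-clr}}\label{sec:clr}

We first convert the nonlinear remainder in \eqref{gs} into a linear splitting.

\begin{proposition}\label{prop-split}
Let $\cE\subset\cD_F$ be a subspace of finite dimension $N\ge1$, and let $Q\ge I$ be a
positive definite Hermitian form on $\cE$. Assume one of the following:
\begin{itemize}
\item[(a)] $N\ge2$;
\item[(b)] $t_0(u)^2\le CQ[u]$ for all $u\in\cE$.
\end{itemize}
Then there are a subspace $\cE'\subset\cE$ of dimension $M\ge N/6$, a measurable function
$\chi$ with $|\chi|=1$, and linear functionals $b_l$, $l\in\Z$, with the following
property. If $h_l:=\cF^{-1}(\chi F^{-\kappa}\one_{A_l})$ and
\[
 v:=\sum_lb_l(u)\,h_l,\qquad w:=u-v,
\]
then $v,w\in\cH_F$ and
\begin{equation}\label{split}
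 T[w]+|b_0(u)|^2+\sum_l|b_l(u)-b_{l+1}(u)|^2\le CQ[u]\qquad\text{for all }u\in\cE'.
\end{equation}
\end{proposition}

\begin{proof}
Let $\dd\nu:=F^{-n}\dd\xi$; every $A_l$ has $\nu$-measure $n\omega_n\log2$. Keeping in
\eqref{gs} only the pairs of frequencies in neighbouring shells, we have, for $u\in\cE$ and
$\psi=F^\kappa\hat u$,
\[
 \sum_l\int_{A_l}\int_{A_l\cup A_{l+1}}\big(|\psi(\xi)|-|\psi(\eta)|\big)^2
 \dd\nu(\xi)\dd\nu(\eta)\le CQ[u].
\]
Let $e_1,\dots,e_N$ be a $Q$-orthonormal basis of $\cE$, and let
$\Psi:=F^\kappa(\hat e_1,\dots,\hat e_N)$. We apply the last inequality to
$u=\sum z_ie_i$, with $z$ a standard Gaussian vector, and take expectations. By
Lemma~\ref{lem-phase},
\[
 \sum_l\int_{A_l}\int_{A_l\cup A_{l+1}}d\big(\Psi(\xi),\Psi(\eta)\big)^2
 \dd\nu(\xi)\dd\nu(\eta)\le CN .
\]
Choose $\eta_l\in A_l$ at which the inner integral does not exceed its mean over $A_l$.
Starting from $l=0$ and moving in both directions, choose unimodular multiples $B_l$ of
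$\Psi(\eta_l)$ such that $|B_l-B_{l+1}|=d(B_l,B_{l+1})$. For $\xi\in A_l$ let $\chi(\xi)$ be
the unimodular number such that $|\Psi(\xi)-\chi(\xi)B_l|=d(\Psi(\xi),B_l)$, with
$\chi(\xi)=1$ if $\Psi(\xi)\perp B_l$. Averaging the inequality
$d(B_l,B_{l+1})^2\le2d(\Psi(\xi),B_l)^2+2d(\Psi(\xi),B_{l+1})^2$ over $\xi\in A_{l+1}$, we
arrive at
\begin{equation}\label{trace}
 \sum_l\int_{A_l}|\Psi-\chi B_l|^2\dd\nu+\sum_l|B_l-B_{l+1}|^2\le C_0N,\qquad C_0=C_0(n,s).
\end{equation}

For $u=\sum z_ie_i$ put $b_l(u):=z\cdot B_l$. Since $\Psi\in L^2(\nu)$, \eqref{trace} shows
that $(b_l(u))_l\in\ell^2$, so $v\in\cH_F$. The left-hand side of \eqref{trace} is the
trace, with respect to $Q$, of the nonnegative Hermitian form
\[
 u\longmapsto T[w]+\sum_l|b_l(u)-b_{l+1}(u)|^2 .
\]
Fewer than $N/3$ of its eigenvalues exceed $3C_0$. Hence this form is at most $3C_0Q$ on a
subspace $\cE''$ of dimension greater than $2N/3$.

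In case (a) we take $\cE':=\cE''\cap\ker b_0$, whose dimension exceeds $2N/3-1\ge N/6$. In
case (b) we take $\cE':=\cE''$ and use $|b_0(u)|=c\,t_0(v)\le c\,(t_0(u)+t_0(w))$.
\end{proof}

We record what \eqref{split} implies. By Cauchy--Schwarz and the discrete Hardy inequality,
for $u\in\cE'$,
\begin{equation}\label{b-est}
 |b_l(u)-b_j(u)|^2\le C|l-j|\,Q[u],\qquad |b_l(u)|^2\le C\Lambda_lQ[u],\qquad
 \sum_l\frac{|b_l(u)|^2}{\Lambda_l^2}\le CQ[u].
\end{equation}
Since $t_l(v)=C|b_l(u)|$ and $\Lambda_l\le(1+|l-j|)\Lambda_j$, Lemma~\ref{lem-bern}, applied
to $v$ and to $w$, gives
\begin{equation}\label{a-est}
 a_j(y)^2\le C\Lambda_jQ[u],\qquad \sum_j\frac{a_j(y)^2}{\Lambda_j^2}\le CQ[u],
 \qquad\text{for }y=v\text{ and for }y=u .
\end{equation}

Next let $u_i=v_i+w_i$, $1\le i\le M$, be a $Q$-orthonormal basis of $\cE'$, and put
\[
 D_v:=\sum_i|v_i|^2,\qquad D_w:=\sum_i|w_i|^2 .
\]
For a linear functional $b$ on $\cE'$, the sum $\sum_i|b(u_i)|^2$ is the square of its norm.
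So \eqref{b-est} and Minkowski's inequality give $D_v^{1/2}\le C\sum_l\Lambda_l^{1/2}|h_l|$.
By Lemma~\ref{lem-bern},
\begin{equation}\label{h-est}
 a_j(h_l)\le C2^{-\e|l-j|},
\end{equation}
and therefore $a_j(D_v^{1/2})^2\le C\Lambda_j$. We conclude that
\begin{equation}\label{dens}
 \int D_w^p\dd x\le CM,\qquad
 D_v^\sharp(r)\le Cr^{-2k}\Lambda(r),\qquad
 \int\frac{D_v^\sharp(|x|)}{|x|^{2s}\Lambda(|x|)^2}\dd x\le CM .
\end{equation}
Indeed, the first estimate is Lemma~\ref{lem-rumin} and the second follows from
\eqref{a-point}. For the third, apply \eqref{a-gauge} to each $v_i$, with $\tau$ adapted to
$D_v$, and use \eqref{a-est}. Note that the second estimate does not depend on $M$.

\begin{proof}[Proof of Theorem~\ref{thm-clr}]
Let $K(V)$ denote the integral in \eqref{clr}, and assume it is finite. Then
$V\in L^{p'}$, so $Q[u]:=\int V|u|^2$ is finite on $\cD_F$. Let $\cE$ be a subspace of
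dimension $N\ge1$ on whose nonzero elements $I<Q$. Since $I\ge0$, the form $Q$ is positive
definite there. We claim that
\begin{equation}\label{claim}
 N\le CK(V)\qquad\text{whenever (a) or (b) holds.}
\end{equation}

With the notation above,
\[
 M=\sum_iQ[u_i]\le2\int VD_w\dd x+2\int VD_v\dd x .
\]
By \eqref{dens} and Young's inequality, the first term is at most $M/4+C\int V^{p'}$. For
the second term, let $\delta\in(0,1)$, $r=|x|$ and
\[
 S:=\big\{x:\ V^\sharp(r)>\delta\,r^{-2s}\Lambda(r)^{-2}\big\}.
\]
We apply the Hardy--Littlewood inequality, and then the third estimate in \eqref{dens}
outside $S$ and the second one on $S$:
\[
 2\int VD_v\dd x\le C\delta M+C\int_SV^\sharp(r)\,r^{-2k}\Lambda(r)\dd x .
\]
Fix $\delta=\delta(n,s)$ such that the first term is at most $M/4$.

Let $t:=V^\sharp(r)r^{2s}$ and $\ell:=1+|\log V^\sharp(r)|$. The last integrand equals
$(V^\sharp)^{p'}t^{1-p'}\Lambda(r)$, and $\Lambda(r)\le C(\ell+|\log t|)$. If $t\ge1$, this
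gives $t^{1-p'}\Lambda(r)\le C\ell$. If $t<1$, then on $S$ we have
$|\log t|\le C+2\log\Lambda(r)$. Hence $\Lambda(r)\le C\ell$, and
\[
 t^{1-p'}\Lambda(r)\le C\Lambda(r)^{2p'-1}\le C\ell^{2p'-1}.
\]
So the integral over $S$ is at most $CK(V)$. Altogether $M\le M/2+CK(V)$, which proves
\eqref{claim}.

Case (a) of \eqref{claim} gives \eqref{clr}. In proving \eqref{clrE} we may assume $E=2$, by
\eqref{scaling}. Put $\tilde V:=V\one_{\{V>1\}}$, so that the integral in \eqref{clrE} is
$K(\tilde V)$. If $I[u]+2\|u\|_2^2<\int V|u|^2$, then
$I[u]+\|u\|_2^2<\int\tilde V|u|^2$. As $t_0(u)\le2^s\|u\|_2$, case (b) of \eqref{claim}
applies to $\tilde V$ and yields \eqref{clrE}. Finally, the substitution $E=2Ve^{-t}$ gives
\[
 \sum_iE_i^\gamma=\gamma\int_0^\infty E^{\gamma-1}N_E(V)\dd E
 \le C\,2^\gamma\,\gamma\int_0^\infty e^{-\gamma t}(1+t)^{\frac ns-1}\dd t
 \int V^{\gamma+p'}\dd x ,
\]
which is \eqref{hlt}.

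We turn to optimality, and take $F=|\xi|$ and $\rho=|x|$. For radial functions
$u=|x|^{-k}\varphi(\log(1/|x|))$, the Mellin transform gives (see \cite{He,Ya})
\[
 I[u]=n\omega_n\int_\R\big(m(t)-m(0)\big)|\hat\varphi(t)|^2\dd t,\qquad
 m(t):=2^{2s}\,\frac{\big|\Gamma\big(\frac{\kappa+it}2\big)\big|^2}
 {\big|\Gamma\big(\frac{k+it}2\big)\big|^2}.
\]
The function $m$ is smooth, even and $O(|t|^{2s})$ at infinity, so
$m(t)-m(0)\le Ct^2(1+t^2)^s$. Let $\eta$ range over a fixed two-dimensional subspace of
$C_c^\infty(1,2)$, and for large $L$ let
\begin{equation}\label{test}
 u_L(x):=|x|^{-k}\,\eta\big(L^{-1}\log(1/|x|)\big).
\end{equation}
Then, with $C_1$ independent of $L$ and $\eta$,
\begin{equation}\label{test-I}
 I[u_L]\le\frac{C_1}{L^2}\int\frac{|u_L|^2}{|x|^{2s}}\dd x
 =\frac{C_1n\omega_n}L\,\|\eta\|_2^2 .
\end{equation}
Let $V_L:=2C_1L^{-2}|x|^{-2s}$ on $\{e^{-2L}<|x|<e^{-L}\}$, and $V_L:=0$ elsewhere. For large
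$L$, \eqref{test-I} gives $N_0(V_L)\ge N_1(V_L)\ge2$. On the other hand, for fixed $a\ge0$,
\begin{equation}\label{test-V}
 \int V_L^{p'}\big(1+|\log V_L|+\big|\log|x|\big|\big)^a\dd x=O\big(L^{a+1-n/s}\big).
\end{equation}
Hence \eqref{clr} and \eqref{clrE} fail with any exponent $a<\frac ns-1$. For $\gamma=1/L$
we have $V_L^\gamma\le C$ and $E_1\ge1$, so the constant in \eqref{hlt} is at least
$c\,\gamma^{1-n/s}$.
\end{proof}

\section{The Sobolev improvement: proof of Theorem~\ref{thm-sob}}\label{sec:sob}

By \eqref{scaling} we may assume $R=1$, and also $u\ne0$. We first show that the support
condition implies
\begin{equation}\label{t0}
 t_0(u)^2\le CI[u].
\end{equation}
Let $\sigma$ be adapted to $|u|$, so that $u=0$ a.e.\ on $\{\sigma\ge1\}$. Keeping in
$\cR_\sigma(\sigma^ku)$ only the pairs with $\sigma(x)<1<\sigma(y)<2$, we deduce from
\eqref{gs} that $\int|u|^2\sigma^{2k}\dd x\le CI[u]$. Since $2k<n$,
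\[
 t_0(u)^2\le C\|u\|_1^2\le C\int|u|^2\sigma^{2k}\dd x\int_{\{\sigma<1\}}\sigma^{-2k}\dd x
 \le CI[u].
\]

Thus case (b) of Proposition~\ref{prop-split} applies to the line spanned by $u$, with
$Q:=I+\delta\|\cdot\|_2^2$ for any $\delta>0$, and necessarily $\cE'=\cE$. Letting
$\delta\to0$ in \eqref{a-est}, and using \eqref{a-point} and \eqref{a-gauge} with
$\tau=\sigma$, we get
\[
 u^\sharp(r)^2\le Cr^{-2k}\Lambda(r)\,I[u],\qquad
 \int\frac{u^\sharp(|x|)^2}{|x|^{2s}\Lambda(|x|)^2}\dd x\le CI[u].
\]
As $\Lambda=1/X_1$ on $(0,1]$, the second estimate is \eqref{X2}. Since $k(p-1)=s$, the two
together give
\[
 \int\frac{(u^\sharp)^{2p}}{\Lambda^{1+p}}\dd x
 =\int\Big(\frac{(u^\sharp)^2}\Lambda\Big)^{p-1}\frac{(u^\sharp)^2}{\Lambda^2}\dd x
 \le CI[u]^p,
\]
which is \eqref{HS}.

For optimality take \eqref{test} with a fixed $\eta\ne0$. There is an interval
$(\alpha,\beta)\subset(1,2)$ such that $u_L^\sharp(r)\ge cr^{-k}$ for
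$e^{-\beta L}<r<e^{-\alpha L}$ and large $L$. With $X_1^a$ as the logarithmic weight, the
integrals in \eqref{X2} and \eqref{HS} are therefore at least a constant times $L^{1-a}$.
Comparison with \eqref{test-I} forces $a\ge2$ and $a\ge1+p$, respectively. \qed

\section{The case of a norm: proof of Theorem~\ref{thm-norm}}\label{sec:norms}

By John's theorem \cite{Sch}, after a linear change of variables of determinant one we may
assume that $F$ and $\rho$ are comparable with the Euclidean norm, with constants depending
only on $n$. In particular $F$ is Lipschitz with such a constant. Set
\[
 \Omega_j:=\{2^{-j-1}\le\rho<2^{-j}\},\qquad j\in\Z .
\]
What the general theory does not provide is the location in space of the part $v$. We
recover it from the following decay estimate.

\begin{lemma}\label{lem-loc}
There is $\e'=\e'(n,s)>0$ such that, if $f\in L^2$ vanishes outside $\Omega_i$ and
$g:=\cF^{-1}(F^{-2s}\hat f)$, then $g\in\cH_F$ and
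\[
 a_m(g\one_{\Omega_j})\le C\,2^{-2\e'(|m-i|+|j-i|)}\,2^{-is}\|f\|_2
 \qquad\text{for all }m,j\in\Z .
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $i=0$ and $\|f\|_2=1$. Then
$\|\hat f\|_\infty+\|\hat f\|_2+\|\nabla\hat f\|_2\le C$. Hence
$t_l(g)\le C\min\{2^{-ls},2^{lk}\}$, and Lemma~\ref{lem-bern} gives
\begin{equation}\label{g-global}
 a_m(g)\le C2^{-\e|m|/2}.
\end{equation}

Let $j\ge0$. If $m\ge j$, the claim follows from \eqref{g-global}. If $m<j$, it follows from
\eqref{g-global} and the bound $a_m(g\one_{\Omega_j})\le2^{(m-j)s}a_j(g)$, which holds because
$|\Omega_j|\le\omega_n2^{-jn}$.

Let now $j<0$ and $\delta:=2^{j/(n+1)}$. Fix a Lipschitz function $\theta$ equal to $0$ on
$[0,1]$ and to $1$ on $[2,\infty)$, and write $g=g'+g''$ with
$\widehat{g''}=\theta(F/\delta)F^{-2s}\hat f$. Then
\[
 \|g'\|_\infty\le C\delta^{2k},\qquad
 \big\||x|g''\big\|_2=\|\nabla\widehat{g''}\|_2\le C\delta^{-2s-1}.
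\]
Since $|x|\ge c2^{-j}$ on $\Omega_j$, we have
$\|g''\|_{L^2(\Omega_j)}\le C2^j\delta^{-2s-1}=C\delta^{2k}$. Consequently
\[
 a_m(g\one_{\Omega_j})\le C\,2^{n|m|}\,2^{-2k|j|/(n+1)} .
\]
We conclude by taking a geometric mean of this bound and \eqref{g-global}, with a small
enough weight on the former.
\end{proof}

\begin{proposition}\label{prop-weighted}
In the situation of Proposition~\ref{prop-split}, every $Q$-orthonormal basis
$u_1,\dots,u_M$ of $\cE'$ satisfies
\begin{equation}\label{weighted}
 \int\Big(\sum_i|u_i|^2\Big)^p\Lambda(\rho)^{-1-p}\dd x\le CM .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{dens} it suffices to prove \eqref{weighted} with $D_v$ in place of
$\sum|u_i|^2$. We begin with estimates for a single $u=v+w\in\cE'$.

By Proposition~\ref{prop-gs}, the form $H\int|u|^2\rho^{-2s}$ is represented on the Hilbert
space $(\cH_F,T)$ by an operator $\mathcal B$ with $0\le\mathcal B\le1$. As
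$(1-\mathcal B)^2\le1-\mathcal B$, we have $T[u-\mathcal Bu]\le I[u]$. Together with
\eqref{split} and Lemma~\ref{lem-bern}, this gives
\begin{equation}\label{v-B}
 \sum_ma_m(v-\mathcal Bu)^2\le CT[v-\mathcal Bu]\le CQ[u].
\end{equation}
Let $f_i:=H\rho^{-2s}u\one_{\Omega_i}$, so that $2^{-is}\|f_i\|_2\le Ca_i(u)$. The function
$\cF^{-1}(F^{-2s}\hat f_i)$ represents in $\cH_F$ the pairing with $f_i$. Since
$\rho^{-s}u\in L^2$, Hardy's inequality shows that the sum of these functions converges to
$\mathcal Bu$ in $\cH_F$. By Lemma~\ref{lem-loc},
\[
 a_m\big((\mathcal Bu)\one_{\Omega_j}\big)\le C2^{-\e'|m-j|}\,\alpha_j,\qquad
 \alpha_j:=\sum_i2^{-\e'|i-j|}a_i(u).
\]
By \eqref{a-est}, $\alpha_j^2\le C\Lambda_jQ[u]$ and
$\sum_j\alpha_j^2\Lambda_j^{-2}\le CQ[u]$. On $\Omega_j$ the weight $\Lambda(\rho)$ is
comparable with $\Lambda_j$. Summing over $j$, and using \eqref{v-B} and \eqref{a-gauge}
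with $\theta=0$, we obtain
\begin{align}
 2^{2ms}\int_S\frac{|v|^2}{\Lambda(\rho)}\dd x&\le CQ[u]
 &&\text{whenever }|S|\le\omega_n2^{-mn},\label{weak}\\
 \int\frac{|v|^2}{\tau^{2s}\Lambda(\rho)^2}\dd x&\le CQ[u]
 &&\text{for every gauge }\tau.\label{strong}
\end{align}

We next show that \eqref{weak} holds for the whole density $D_v$, with no factor $M$. Fix
$S$ and $m$ as in \eqref{weak}, and consider the operator
\[
 \mathcal A:(\cE',Q)\to L^2(S),\qquad \mathcal Au:=2^{ms}\Lambda(\rho)^{-1/2}v .
\]
By \eqref{weak}, $\|\mathcal A\|\le C$. The decomposition
\[
 v=b_m(u)\sum_lh_l+\sum_l\big(b_l(u)-b_m(u)\big)h_l
\]
converges in $L^2(S)$ by \eqref{h-est}. It gives $\mathcal A=\mathcal A_1+\mathcal A_2$,
where $\mathcal A_1$ has rank at most one. By \eqref{b-est} and \eqref{h-est}, the
Hilbert--Schmidt norm of $\mathcal A_2$ is at most
$C\sum_l|l-m|^{1/2}2^{-\e|l-m|}\le C$. Hence
\[
 \Big(2^{2ms}\int_S\frac{D_v}{\Lambda(\rho)}\dd x\Big)^{1/2}=\|\mathcal A\|_{\rm HS}
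 \le\|\mathcal A_1\|+\|\mathcal A_2\|_{\rm HS}
 \le\|\mathcal A\|+2\|\mathcal A_2\|_{\rm HS}\le C .
\]
By \eqref{a-point}, $G:=D_v/\Lambda(\rho)$ satisfies $G^\sharp(r)\le Cr^{-2k}$. If $\tau$ is
adapted to $G$, then $G^{p-1}\le C\tau^{-2s}$, and \eqref{strong} yields
\[
 \int\frac{D_v^p}{\Lambda(\rho)^{1+p}}\dd x=\int G^{p-1}\frac{D_v}{\Lambda(\rho)^2}\dd x
 \le C\sum_i\int\frac{|v_i|^2}{\tau^{2s}\Lambda(\rho)^2}\dd x\le CM .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-norm}]
Assume that the integral in \eqref{clr-norm} is finite, and let $\cE$ be a subspace of
dimension $N\ge2$ on whose nonzero elements $I[u]<Q[u]:=\int V|u|^2$. Since
$(1+p)p'/p=2p'-1$, H\"older's inequality and \eqref{weighted} give
\[
 M=\int V\sum_i|u_i|^2\dd x\le CM^{1/p}\Big(\int V^{p'}\Lambda(\rho)^{2p'-1}\dd x\Big)^{1/p'}.
\]
As $N\le6M$, this proves \eqref{clr-norm}.

For \eqref{HS-norm} we may assume $R=1$ and $u\ne0$, so that \eqref{t0} holds. We apply
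Proposition~\ref{prop-weighted} to the line spanned by $u$, with
$Q=I+\delta\|\cdot\|_2^2$, and let $\delta\to0$. This gives
$\int|u|^{2p}\Lambda(\rho)^{-1-p}\dd x\le CI[u]^p$, which is \eqref{HS-norm}.

The optimality of the two exponents follows, for the Euclidean norm, from \eqref{test-V}
and from the test functions used in Section~\ref{sec:sob}.
\end{proof}

We close by showing that \eqref{HS-norm} does not extend to all gauges. Take $F=|\xi|$,
$R=1$ and $u=L^{1/2}u_L$, so that the Euclidean Hardy difference of $u$ is bounded. Choose
a dyadic shell on which $|u|\ge cL^{1/2}|x|^{-k}$, and a subset $S$ of it with relative
measure $1/L$. Let $\rho:=\frac12$ on $S$ and $\rho:=|x|$ elsewhere. Then $\rho$ is a gauge
and $I[u]$ remains bounded as $L\to\infty$, whereas $S$ alone contributes at least
$cL^{p-1}$ to the integral in \eqref{HS-norm}.

\end{document}
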